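# Modules and representations up to homotopy without finiteness conditions, and where the correspondence fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehta proved that semibounded modules over a smooth Lie algebroid correspond to semibounded representations up to homotopy. We prove the correspondence for smooth $\mathbb Z$-graded Q-manifolds with no condition on degrees or ranks. For most of them, including all Lie $n$-algebroids, we also weaken local freeness to local projectivity. We then determine when the correspondence holds for real-analytic, holomorphic and algebraic Lie $n$-algebroids. Finally, we give a corrected correspondence for holomorphic Lie algebroids on arbitrary complex manifolds.

## 1. Introduction

### 1.1. Known results

Let $A$ be a smooth Lie algebroid. Mehta [Me, Theorem 4.5] gave a bijection between isomorphism classes of $A$-modules in Vaintrob's sense and of representations up to homotopy of $A$, with a refinement for gauge classes. He assumes finite rank in each degree, and degrees bounded on at least one side.

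The two-term case is due to Gracia-Saz and Mehta [GM], with morphisms treated in [DJO]. Jotz Lean, Mehta and Papantonis [JMP] treat Lie $n$-algebroids in finite total rank.

In finite total rank, the underlying splitting theorem is also known for non-positively graded manifolds [CJ, Lemma 2.8] and for their completed de Rham algebras [J, Lemma 3.6]. Šmolka and Vysoký [ŠV] proved a finite-rank Serre–Swan theorem for $\mathbb Z$-graded manifolds. Over a point, Gordon and Stafford [GS, Appendix] showed that all graded projective modules over a connected $\mathbb N$-graded algebra are free.

### 1.2. Definitions

Let $M$ be a smooth, real-analytic or complex manifold, or a variety over a field of characteristic zero. Manifolds are Hausdorff and second countable. Write $\mathcal C$ for the structure sheaf. Smooth functions may be real or complex valued. Graded sheaves are taken degreewise, and direct sums and tensor products of modules are never completed.

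An *N-manifold* over $M$ is a sheaf $\mathcal O$ of graded-commutative $\mathcal C$-algebras that is locally free on finitely many generators of positive degree. For smooth $M$ we allow, more generally, three types of sheaves $\mathcal O$.

* **(N)** Any sheaf of graded-commutative algebras with $\mathcal O^0=\mathcal C$, concentrated in degrees $\ge0$ or in degrees $\le0$.
* **(F)** The formal algebra $\mathcal O^i=\prod_k(\operatorname{Sym}^kV)^i$, where $V$ is a graded vector bundle of finite rank with no part in degree zero.
* **(P)** The polynomial algebra $\mathcal O=\operatorname{Sym}V$, with $V$ as in (F).

By the graded Batchelor theorem [KS], type (F) covers the $\mathbb Z$-graded manifolds defined by formal power series.

Define *weight* to be the absolute value of the degree in type (N), and the symmetric power $k$ in types (F) and (P). Then $\mathcal O=\mathcal C\oplus I$, where $I$ is the ideal of positive weight.

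Fix a degree 1 derivation $Q$ of $\mathcal O$ with $Q^2=0$. An N-manifold with such a $Q$ is a *Lie $n$-algebroid*. A Lie algebroid is the case $(\mathcal O,Q)=(\bigwedge A^*,d_A)$.

A *Q-module* is a sheaf $B$ of graded $\mathcal O$-modules with a degree 1 operator $D$ satisfying
$$D^2=0,\qquad D(fb)=(Qf)b+(-1)^{|f|}fDb.$$
The *body* of $B$ is $\bar B=B/IB$. For a graded $\mathcal C$-module $E$, put $\pi^*E=\mathcal O\otimes_{\mathcal C}E$.

A *representation up to homotopy* on $E$ is a Q-module structure on $\pi^*E$. A *gauge transformation* is a degree 0 automorphism of the $\mathcal O$-module $\pi^*E$ that induces the identity on $E$.

A *decomposition* of a graded $\mathcal O$-module $B$ is a degree 0 isomorphism $\pi^*\bar B\to B$ that induces the identity on bodies. Any isomorphism $\pi^*E\cong B$ identifies $E$ with $\bar B$, and so gives a decomposition. Thus a Q-module is isomorphic to a representation up to homotopy exactly when it is *decomposable*, meaning that it has a decomposition.

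We call $B$ *locally free* if it locally has a homogeneous basis, of any cardinality. It has *finite type* if these bases are finite in each degree. Boundedness refers to the degrees of the basis elements. We call $B$ *locally projective* if it is locally a direct summand of a free graded module.

### 1.3. New results

**Theorem A.** *Let $M$ be smooth, and let $\mathcal O$ be of type (N), (F) or (P).*

1. *Every locally decomposable graded $\mathcal O$-module is decomposable. Moreover, any decomposition of it given near a closed set $Z$ agrees near $Z$ with a global one. This applies to all locally free modules, of any rank and in any range of degrees.*
2. *In types (N) and (F), every locally projective module is decomposable. The same holds in type (P) if the degrees of the even generators all have the same sign.*
3. *The inclusion of representations up to homotopy on locally free $\mathcal C$-modules into locally free Q-modules is an equivalence of dg categories. For fixed locally free $E$, gauge classes of representations on $E$ correspond bijectively to locally free Q-modules with body $E$, modulo isomorphisms inducing the identity on $E$. Under the hypotheses of (2), "free" can be replaced by "projective" throughout.*

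Part (3) contains both parts of Mehta's theorem.

The usual proof chooses a $\mathcal C$-linear splitting of $B\to\bar B$ and extends it $\mathcal O$-linearly. For finite-type modules this still works when $I$ is nilpotent, but it fails in general, even over a point. Take
$$\mathcal O=\mathbb R[x],\quad |x|=2,\qquad B=\bigoplus_{j\ge0}\mathcal Oe_j,\quad |e_j|=-2j.$$
The map $e_j\mapsto e_j-xe_{j+1}$ induces the identity on the body. It is not surjective, because its image is killed by $e_j\mapsto x^{-j}\in\mathbb R[x^{\pm1}]$.

So arbitrary splittings do not justify the bounded-above case asserted for N-manifolds in [Me, Remark 2.6]. Theorem A proves that case. The next theorem shows that its analytic analogue is false.

Say that *the correspondence holds* for a class of Q-modules if all its members are decomposable.

**Theorem B.** *Fix any Lie $n$-algebroid with $I\neq0$ over a connected $M$.*

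1. *The correspondence holds for locally free Q-modules of finite rank if and only if $H^1(M,V)=0$ for every vector bundle $V$ on $M$. In that case it holds for bounded-below Q-modules of finite type. If moreover all generators of $\mathcal O$ are odd, it holds for all Q-modules of finite type.*
2. *For a quasi-projective variety $M$, the following are equivalent: the correspondence holds in finite rank; it holds for all locally projective Q-modules; $M$ is affine.*
3. *Let $M$ be Stein or real-analytic, of positive dimension. If $\mathcal O$ has an even generator, the correspondence fails for some bounded-above Q-module of finite type. Whatever the generators, it fails for some bounded, locally free Q-module of countable rank.*

Cartan's Theorem B gives the vanishing in (1) on Stein manifolds and, by Cartan and Grauert, on real-analytic manifolds. On a compact Kähler manifold of positive dimension, $H^1(M,\Omega^1)\ne0$. For $\dim M>0$ we obtain the following table, which does not depend on $Q$.

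| Base $M$ | Finite rank | Finite type, bounded below | Finite type | Any rank |
|---|---|---|---|---|
| smooth, or affine variety | yes | yes | yes | yes |
| Stein or real-analytic | yes | yes | iff all generators are odd | no |
| compact Kähler, or non-affine quasi-projective | no | no | no | no |

The holomorphic failure can be repaired. Let $A$ be a holomorphic Lie algebroid on a complex manifold $M$. Let $\mathcal A^{p,q}$ be the sheaf of smooth $(0,q)$-forms with values in $\bigwedge^pA^*$. By [LSX], there is a smooth complex Lie algebroid $L=T^{0,1}M\bowtie A^{1,0}$ with
$$\Omega(L)=\bigoplus_{p,q}\mathcal A^{p,q},\qquad d_L=\partial_A+\bar\partial .$$
Here $\partial_A$ has bidegree $(1,0)$ and equals $d_A$ on holomorphic $A$-forms.

Let $E$ be a smooth complex graded vector bundle, of finite rank in each degree and possibly unbounded. A *Dolbeault representation* of $A$ on $E$ is a representation up to homotopy of $L$ whose operator maps $E$ into the part of $\Omega(L)\otimes E$ with $q\le1$. Morphisms are the degree 0, $\Omega(L)$-linear chain maps that preserve $q$.

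**Theorem C.** *For every holomorphic Lie algebroid $A$, the category of holomorphic Q-modules of finite type is equivalent to the category of Dolbeault representations of $A$.*

To my knowledge, Theorems A–C are new apart from the special cases described in §1.1.

## 2. Proof of Theorem A

In this section, all module maps have degree 0.

### 2.1. Gluing decompositions

We combine the familiar scaling homotopy of a graded ring with the usual gluing argument for soft sheaves of groups.

**Lemma 1.** *Let $g$ be a gauge transformation of $\pi^*E$ over an open set $U$, and let $\varphi\in\mathcal C(U)$. There is a gauge transformation $g^\varphi$ over $U$ that equals $g$ on every open set where $\varphi=1$, and equals the identity on every open set where $\varphi=0$.*

*Proof.* Let $h$ multiply the weight $k$ part of $\mathcal O$ by $\varphi^k$. This is a $\mathcal C$-algebra endomorphism. Put $H=h\otimes1$ on $\pi^*E$.

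For any endomorphism $g$, let $g^\varphi$ be the $\mathcal O$-linear endomorphism with $g^\varphi|_E=Hg|_E$. Then $g^\varphi H=Hg$, since both sides are $h$-semilinear and agree on $E$. Hence
$$(gg')^\varphi=g^\varphi g'^\varphi,\qquad 1^\varphi=1.$$
So $g^\varphi$ is invertible whenever $g$ is. Since $H$ induces the identity on the body, $g^\varphi$ is a gauge transformation whenever $g$ is.

Where $\varphi=1$, the map $H$ is the identity, so $g^\varphi=g$. Where $\varphi=0$, it is the projection onto $E$, so $g^\varphi=1$. ∎

*Proof of A(1).* Let $\Theta$ be a decomposition of $B$ on an open neighbourhood $U$ of a closed set $Z$. Let $\Theta'$ be a decomposition on an open set $V$. On $U\cap V$ we have $\Theta=\Theta'g$ for a gauge transformation $g$.

Choose a smooth function $\varphi$ on $M$, with support in $U$, that equals $1$ on an open set $U'\supset Z$. Extend $g^\varphi$ to $V$ by the identity outside $\operatorname{supp}\varphi$. Then $\Theta'g^\varphi$ and $\Theta$ agree on $U'\cap V$. They glue to a decomposition on $U'\cup V$ that equals $\Theta$ near $Z$.

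Now choose a closed neighbourhood $Z_0\subset U$ of $Z$; we allow $Z=Z_0=\emptyset$. Choose compact sets $K_1,K_2,\dots$ whose interiors cover $M$, with $B$ decomposable near each. Put $Z_n=Z_0\cup K_1\cup\dots\cup K_n$.

By induction, the previous step gives a decomposition $\Theta_n$ near $Z_n$ that agrees with $\Theta_{n-1}$ near $Z_{n-1}$. The restrictions of the $\Theta_n$ to the interiors of the $Z_n$ glue to the required decomposition. ∎

### 2.2. Projective modules

The next lemma is a graded form of Příhoda's theorem that projective modules are determined by their radical factors [Př]. The proof follows his back-and-forth method and uses Kaplansky's reduction [Ka].

**Lemma 2.** *Let $S=R\oplus J$ be a graded ring, where $R$ is a subring in degree zero and $J$ is a graded ideal. Suppose that $1+J^0$ consists of units. Then every graded projective $S$-module $P$ is isomorphic to $S\otimes_R(P/JP)$.*

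*Proof.* Write $\equiv$ for equality of the maps induced modulo $J$.

*Step 1. An endomorphism $u\equiv1$ of a finitely generated graded free module is invertible.*

The first diagonal entry of $u$ lies in $1+J^0$, so it is a unit. Its Schur complement is again $\equiv1$. Induct on the rank.

*Step 2. Let $P$ be graded projective, and let $f:P\to P'$ and $g:P'\to P$ satisfy $gf\equiv1$. For each finite set $X\subset P$ there is $g'\equiv g$ with $g'fx=x$ for all $x\in X$.*

Write $P$ as a summand of a graded free module. Project onto the finitely many basis elements that occur in $X$. This gives maps $a:P\to F$ and $b:F\to P$, with $F$ finitely generated free and $bax=x$ on $X$.

Put $\nu=gf-1$ and $\beta=1+\nu ba$. By Step 1, $1+a\nu b$ is invertible. Hence so is $\beta$, with
$$\beta^{-1}=1-\nu b(1+a\nu b)^{-1}a.$$
We have $\beta\equiv1$, and $\beta x=gfx$ on $X$. Take $g'=\beta^{-1}g$.

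*Step 3. The lemma holds for countably generated $P$.*

The module $P'=S\otimes_R(P/JP)$ is countably generated and projective, and $P'/JP'=P/JP$. By projectivity, this identification lifts to maps in both directions. We call such maps lifts.

Choose generators $x_1,x_2,\dots$ of $P$ and $y_1,y_2,\dots$ of $P'$. Start with a lift $f_1:P\to P'$ and $X_1=\{x_1\}$, $Y_0=\emptyset$. Using Step 2, alternate the following choices.

* Choose a lift $g_n$ with $g_nf_n=1$ on $X_n$. Put $Y_n=Y_{n-1}\cup f_n(X_n)\cup\{y_n\}$.
* Choose a lift $f_{n+1}$ with $f_{n+1}g_n=1$ on $Y_n$. Put $X_{n+1}=X_n\cup g_n(Y_n)\cup\{x_{n+1}\}$.

For $x\in X_n$ and $y\in Y_n$ we get
$$f_{n+1}x=f_{n+1}g_nf_nx=f_nx,\qquad g_{n+1}y=g_{n+1}f_{n+1}g_ny=g_ny.$$
Thus both sequences are eventually constant on every element. Their limits are $S$-linear. They are mutually inverse on the generators, and hence everywhere.

*Step 4. The general case.*

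Write $P=pF$, with $F$ graded free and $p$ idempotent. Each basis element lies in a countable set of basis elements whose span is $p$-stable. Successive unions of these sets give a continuous well-ordered chain of $p$-stable submodules $F_\alpha$ exhausting $F$, with each $F_{\alpha+1}/F_\alpha$ countably generated and free.

The modules $pF_{\alpha+1}/pF_\alpha\cong p(F_{\alpha+1}/F_\alpha)$ are countably generated and projective. Therefore $P$ is isomorphic to their direct sum. Apply Step 3 to each. ∎

*Proof of A(2).* Fix a point of $M$. Near it, write $B=pF$, where $F=\bigoplus_\lambda\mathcal Oe_\lambda$ and $p$ is idempotent. Choose a compact neighbourhood $K$ of the point inside this open set. Let $W$ be its interior.

Let $S$, $R$, $J$ consist of the germs along $K$ of sections of $\mathcal O$, $\mathcal C$, $I$. Then $1+J^0$ consists of units:

* in type (N), $J^0=0$;
* in type (F), the geometric series converges weight by weight;
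* in the stated case of type (P), $J^0$ lies in the nilpotent ideal generated by the odd generators.

By compactness, the germs along $K$ of sections of $F$ form the free module $\bigoplus_\lambda Se_\lambda$. Let $P$ be its image under $p$. The functor $\mathcal O|_W\otimes_S-$ takes this free module and its idempotent back to $F|_W$ and $p|_W$. Lemma 2 therefore gives
$$B|_W\cong\mathcal O|_W\otimes_SP\cong\pi^*\bigl(\mathcal C|_W\otimes_R(P/JP)\bigr).$$
So $B$ is locally decomposable, and A(1) applies. ∎

*Proof of A(3).* Taking bodies and applying $\pi^*$ both preserve local freeness and local projectivity. On both sides, the morphism complexes consist of the $\mathcal O$-linear maps of all degrees, with the commutator differential. So the inclusion is fully faithful.

By A(1) or A(2), each Q-module $(B,D)$ in question has a decomposition $\Theta$. It is then isomorphic to $(\pi^*\bar B,\Theta^{-1}D\Theta)$ by an isomorphism inducing the identity on the body. Between two representations on $E$, such isomorphisms are exactly the gauge equivalences. ∎

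**Remark.** I do not know whether A(2) holds in type (P) with even generators of both signs. It does hold there up to homotopy equivalence.

Indeed, let $B$ be a locally projective Q-module. Choose one free module $F$ of which $B$ is locally a summand, and let $(e_\lambda)$ be a basis of $F'=F^{\oplus\mathbb N}$. By Eilenberg's swindle, $B\oplus F'$ is locally free. So the sum of $B$ with the contractible Q-module having basis $(e_\lambda,De_\lambda)$ is locally free. By A(1), it is decomposable.

## 3. Proof of Theorem B

Now $\mathcal O$ is an N-manifold. Let $\mathfrak n$ be the nilpotent ideal generated by its elements of odd degree.

### 3.1. The positive statements

**Lemma 3.** *Let $\theta:B'\to B$ be a map of graded $\mathcal O$-modules, with $B$ locally projective. If $\theta$ is an isomorphism modulo $\mathfrak n$, then it is an isomorphism.*

*Proof.* Work on stalks. The cokernel $N$ satisfies $N=\mathfrak nN$, so it vanishes. The surjection then splits by projectivity. Hence the kernel $K$ satisfies $K=\mathfrak nK$, and it vanishes too. ∎

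*Sufficiency in B(1).* Let $B$ have finite type. Suppose that $B$ is bounded below, or that all generators of $\mathcal O$ are odd. Then each $B^i\to\bar B^i$ is a surjection of vector bundles of finite rank. It splits by the vanishing of $H^1$.

Extend these splittings to $\theta:\pi^*\bar B\to B$. In a local basis, $\theta=1+\nu$ with $\nu(B)\subset IB$. For each $i$, we have $\nu^k(B^i)\subset(I^kB)^i=0$ for large $k$. So $\theta$ is invertible in every degree.

*The affine case of B(2).* Let $M=\operatorname{Spec}R$, and let $B$ be locally projective. In particular, $B$ is quasi-coherent over $\mathcal C$. Put
$$S=\Gamma(M,\mathcal O/\mathfrak n),\qquad P=\Gamma(M,B/\mathfrak nB).$$
The ring $S$ is commutative and non-negatively graded, with $S^0=R$. There are elements $f_i$ generating the unit ideal of $R$ such that each $P_{f_i}$ is projective over $S_{f_i}$.

By Raynaud and Gruson [RG], projectivity of arbitrary modules over a commutative ring is Zariski local. Thus $P$ is projective. It is also graded projective: take the degree 0 component of a section of a surjection from a graded free module.

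Lemma 2 now gives an isomorphism $(\mathcal O/\mathfrak n)\otimes\bar B\to B/\mathfrak nB$. Since $\Gamma(M,\bar B)=P/S^{>0}P$ is projective over $R$, its restriction to $\bar B$ lifts to a $\mathcal C$-linear map $\bar B\to B$. The resulting map $\pi^*\bar B\to B$ is an isomorphism by Lemma 3.

### 3.2. Q-modules from cohomology classes

To obtain counterexamples for every $Q$, we use the Q-module freely generated by a graded $\mathcal O$-module $B$ (compare [Po]). As a sheaf of graded vector spaces it is
$$G(B)=B\oplus\delta B,\qquad |\delta b|=|b|+1.$$
The action on $B$ is the given one, and
$$f\cdot\delta b=(-1)^{|f|}\bigl(\delta(fb)-(Qf)b\bigr),\qquad D(b+\delta b')=\delta b.$$
The action is associative because $Q$ is a derivation. The Leibniz rule holds on $B$ by definition, and on $\delta B$ because $Q^2=0$.

If $(e_\lambda)$ is a local basis of $B$, the classes of the $\delta e_\lambda$ form a basis of $G(B)/B$. Thus $(e_\lambda,\delta e_\lambda)$ is a local basis of $G(B)$.

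**Lemma 4.** *Let $V$ be a locally free $\mathcal C$-module of finite (respectively countable) rank with $H^1(M,V)\ne0$. Then some bounded, locally free Q-module of finite (respectively countable) rank is not decomposable.*

*Proof.* Choose $r>0$ such that the vector bundle $W=\mathcal O^r$ is nonzero. Place $E=W^*\otimes V$ in degree 0. In characteristic zero, the identity of $W$ and the trace exhibit $V$ as a summand of $W\otimes E=(\pi^*E)^r$. So there is a Čech 1-cocycle $(c_{ab})$ with values in $(\pi^*E)^r$, on some open cover $(U_a)$, that is not a coboundary.

Glue the modules $\pi^*E\oplus\mathcal Oe_a$ on $U_a$, with $|e_a|=r$, by the rule
$$e_b=e_a+c_{ab}.$$
This gives a locally free module $B\supset\pi^*E$. The Q-module $G(B)$ has the required rank, with basis elements in degrees $0,1,r,r+1$.

Suppose $G(B)\cong\pi^*F$. The module $G(B)$ vanishes in negative degrees, and $G(B)^0=E$. Hence $F$ vanishes in negative degrees, and the isomorphism identifies $F^0$ with $E$.

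Projection onto $F^0$ gives an $\mathcal O$-linear map $\rho:G(B)\to\pi^*E$. It is the identity on $E$, and hence on $\pi^*E$. Then $c_{ab}=\rho(e_b)-\rho(e_a)$ is a coboundary, a contradiction. ∎

This completes B(1).

To complete B(2), let $M$ be quasi-projective with $H^1(M,V)=0$ for all vector bundles $V$. Choose an ample line bundle $\mathcal L$ with sections $s_1,\dots,s_m$ whose nonvanishing loci $M_{s_i}$ are affine and cover $M$.

The surjection $(\mathcal L^{-1})^{\oplus m}\to\mathcal C$ given by the $s_i$ splits. So $1=\sum s_it_i$ for some sections $t_i$ of $\mathcal L^{-1}$. The nonvanishing locus of the function $s_it_i$ is a principal open subset of $M_{s_i}$, and is therefore affine. These functions generate the unit ideal, so $M$ is affine [Ha, Exercise II.2.17]. This proves B(2).

### 3.3. Analytic modules without sections

Let $M$ be as in B(3). We construct locally free modules with no global sections, in the spirit of Gabber's example in rigid geometry [Co, §2.1]. We treat two cases together:

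* $\mathcal R=\mathcal O$, and $d$ is the degree of an even generator;
* $\mathcal R=\mathcal C$, and $d=0$.

Each $\mathcal R^i$ is an analytic vector bundle, so its sections obey the identity theorem.

**Lemma 5.** *There is an open cover $M=U_0\cup U_1$, with each $U_k$ having finitely many components, and a section $w\in\mathcal R^d(U_0\cap U_1)$ with the following property.*

$(*)$ *If $k\in\{0,1\}$ and homogeneous sections $s,s'\in\mathcal R(U_k)$ satisfy $s'=ws$ on $U_0\cap U_1$, then $s=s'=0$.*

*Proof.* We take $w=ax$, where $a$ is a function and $x$ is a section of $\mathcal R^d$ that is a non-zero-divisor on stalks. If $\mathcal R=\mathcal C$, take $x=1$.

*Real-analytic case.* Choose a chart $y$ containing the ball $|y|\le3$, over which $\mathcal O$ is free. If $\mathcal R=\mathcal O$, let $x$ be a generator of degree $d$ on this chart. Put
$$U_0=\{|y|<2\},\qquad U_1=M\setminus\{|y|\le1\},\qquad a=\exp\frac{-1}{(|y|^2-1)(4-|y|^2)}.$$
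Since $M$ is connected, every component of $U_1$ contains a component of the overlap. So $U_1$ has at most two components, and each meets the sphere $|y|=2$.

Suppose $s'=axs$ on the overlap. Then $s'$ vanishes to infinite order on the sphere $|y|=1$ if $k=0$, and on the sphere $|y|=2$ if $k=1$. By analyticity, $s'=0$. Then $s$ vanishes on the overlap, and hence on $U_k$.

*Stein case.* Choose a nonconstant holomorphic function $z$, and distinct values $\alpha_0,\alpha_1$ that it attains. Put
$$U_k=\{z\ne\alpha_k\},\qquad a=\exp\frac1{(z-\alpha_0)(z-\alpha_1)}.$$
Both $U_k$ are connected and dense.

If $\mathcal R=\mathcal O$, Cartan's Theorem A gives $x\in\mathcal O^d(M)$ with nonzero image in $\mathcal O/\mathfrak n$. That image has nonzero germ at every point. Each stalk of $\mathcal O$ is an exterior algebra over the corresponding stalk of $\mathcal O/\mathfrak n$, which is a domain. Comparing terms of lowest exterior degree shows that $x$ is a non-zero-divisor.

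Suppose $s'=axs$ with $s\ne0$. Choose $p\in U_k$ with $z(p)=\alpha_{1-k}$. In a local frame, some coefficient of $xs$ has nonzero germ at $p$. Choose a small disc through $p$ on which this coefficient is not identically zero and $z$ is not constant. The equation makes $a$ meromorphic on the disc. But $a$ has an essential singularity at $p$. Hence $s=0$, and so $s'=0$. ∎

Let $F=\bigoplus_{j\ge0}\mathcal Re_j$ with $|e_j|=-jd$. On $U_0\cap U_1$, define degree 0 endomorphisms $N_0,N_1$ by
$$N_ke_j=\begin{cases}we_{j+1},&j\equiv k\pmod2,\\0,&\text{otherwise.}\end{cases}$$
Since $N_k^2=0$, each $1+N_k$ is invertible. Glue $F|_{U_0}$ to $F|_{U_1}$ by identifying sections $u^{(0)}$ and $u^{(1)}$ when
$$(1+N_0)u^{(0)}=(1+N_1)u^{(1)}.\tag{1}$$
Call the resulting locally free $\mathcal R$-module $B$.

**Lemma 6.** *$B$ has no nonzero global section.*

*Proof.* A homogeneous global section is a pair $u^{(k)}=\sum_ju^{(k)}_je_j$ satisfying (1). These sums are locally finite. By the identity theorem they are finite on each component of $U_k$, and hence on $U_k$.

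Suppose the section is nonzero. Let $n$ be the largest index with $(u^{(0)}_n,u^{(1)}_n)\ne(0,0)$. Take $k\equiv n\pmod2$, and put $l=1-k$.

The coefficient of $e_{n+1}$ in (1) gives $wu^{(k)}_n=0$. By $(*)$, $u^{(k)}_n=0$. The coefficient of $e_n$ then gives
$$u^{(l)}_n+wu^{(l)}_{n-1}=0,$$
where $u^{(l)}_{-1}=0$. By $(*)$, $u^{(l)}_n=0$. This contradicts the choice of $n$. ∎

*Proof of B(3).* First take $\mathcal R=\mathcal O$. The Q-module $G(B)$ has finite type and is bounded above. By Lemma 6, it has no nonzero global section.

Its body contains $\bar B$, and $\bar B=\bigoplus_j\mathcal Ce_j$ globally because $w\in I$. So its body has nonzero global sections. A decomposition would embed the body in $G(B)$, which is impossible.

Next take $\mathcal R=\mathcal C$. The coefficient of $e_0$ defines a surjection $B\to\mathcal C$, whose kernel $V$ is locally free of countable rank. By Lemma 6, the section $1$ does not lift to $B$. Thus $H^1(M,V)\ne0$, and Lemma 4 applies. ∎

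### 3.4. Failure up to quasi-isomorphism

On compact complex manifolds, passing to quasi-isomorphism does not in general restore the correspondence.

Take $A=T\mathbb P^1$, so that $\mathcal O=\Omega^\bullet$. On the two standard charts, take bases $e_0,e_1$ and $e_0,e_1'$, of degrees $0,1$, all killed by $D$. Glue by
$$e_1'=e_1+\frac{dz}{z}\,e_0.$$
The resulting Q-module $B$ is an extension of $\Omega^\bullet[-1]$ by $\Omega^\bullet$. Its cohomology sheaves are $\mathbb C$ in degrees 0 and 1. The connecting map $H^0(\mathbb P^1,\mathbb C)\to H^2(\mathbb P^1,\mathbb C)$ is given by the nonzero class of the Čech cocycle $dz/z$. So the hypercohomology of $B$ has total dimension 2.

Since $\Omega^2=0$, a holomorphic representation up to homotopy of finite type is a complex of vector bundles with compatible flat connections. As $\mathbb P^1$ is simply connected, its Q-module is quasi-isomorphic to a complex of constant sheaves, and hence to the sum of its shifted cohomology sheaves. If these were the cohomology sheaves of $B$, its hypercohomology would have total dimension 4. So $B$ is not quasi-isomorphic to any such representation.

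## 4. Proof of Theorem C

Write $\mathcal O$ for the holomorphic $A$-forms, and put $\mathcal O^\infty=\bigoplus_p\mathcal A^{p,0}$. Note that $\mathcal O$ is a dg subalgebra of $\Omega(L)$.

Let $(B,D_B)$ be a holomorphic Q-module of finite type. Then $\Omega(L)\otimes_{\mathcal O}B$ carries the tensor product differential. Its components have $q$-degree 0 and 1, and the latter is $\bar\partial\otimes1$.

By A(1), the locally free module $\mathcal O^\infty\otimes_{\mathcal O}B$ has a smooth decomposition. Extending it $\Omega(L)$-linearly identifies $\Omega(L)\otimes_{\mathcal O}B$ with a Dolbeault representation. Choosing one decomposition for each $B$ defines a functor.

*The functor is fully faithful.* A local basis shows that $B$ is the kernel of $\bar\partial\otimes1$ on the part with $q=0$. The differential restricts to $D_B$ there. A chain map that preserves $q$ commutes with both components of the differential. It therefore restricts to a morphism of holomorphic Q-modules, and it is the unique $\Omega(L)$-linear extension of that morphism.

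*The functor is essentially surjective.* Let $D$ be a Dolbeault representation on $E$. By the Leibniz rule, $D=D'+D''$, where $D'$ preserves $q$ and $D''$ raises $q$ by one. These operators satisfy the Leibniz rules for $\partial_A$ and $\bar\partial$ respectively. From $D^2=0$ we get
$$D'^2=0,\qquad D'D''+D''D'=0,\qquad D''^2=0.$$

Put $T=\mathcal O^\infty\otimes E$ and $B=\ker(D''|_T)$. Then $B$ is an $\mathcal O$-module, and $D'$ makes it a Q-module.

Each $T^i$ is a smooth vector bundle of finite rank, on which $D''$ is a $\bar\partial$-operator with square zero. By the Koszul–Malgrange theorem, $T^i$ is a holomorphic vector bundle whose sheaf of holomorphic sections is $B^i$. The subbundle with $p>0$ is $D''$-stable. So $E^i$ inherits a holomorphic structure, and $T^i\to E^i$ is a holomorphic surjection.

Fix a coordinate polydisc. By the Oka–Grauert principle, every $E^i$ has a holomorphic frame on it. By Cartan's Theorem B, these frames lift to sections $b_\lambda$ of $B$ on the same polydisc. By Lemma 3, applied to $\mathcal O^\infty$, the $b_\lambda$ form a basis of $T$. Since
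$$D''\Bigl(\sum_\lambda\omega_\lambda b_\lambda\Bigr)=\sum_\lambda(\bar\partial\omega_\lambda)b_\lambda,$$
they also form an $\mathcal O$-basis of $B$.

Thus $B$ has finite type, and the natural map $\Omega(L)\otimes_{\mathcal O}B\to\Omega(L)\otimes E$ is an isomorphism. It preserves $q$. It commutes with the differentials because $D|_B=D'|_B$. ∎
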